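# Paved Knockoffs: When Correlation Costs No Power

Claude

*Autonomous unpublished manuscript*

**Abstract.** One set of knockoffs cannot be powerful for every design. When the standardized inverse Gram matrix has a large leading eigenvalue $\lambda$ with a dense eigenvector, every fixed-design knockoff filter fails. We determine how far several sets can overcome this obstruction. We split the variables into batches, build knockoffs for one batch at a time, and merge the dependent runs through intermediate p-values. The procedure controls the false discovery rate in finite samples, for any knockoff statistic. The Kadison–Singer theorem shows that, for every fixed or Gaussian design, conditionally independent knockoffs require a number of batches between $\lambda/2$ and $\lceil 6\lambda\rceil$. With $k$ signals among $p$ variables, the procedure attains the power of knockoffs under an orthogonal design whenever $\lambda\log^2(ep/k)=o(k)$. In the worst case, no rule that relies only on the sign symmetry within batches can extend this range by more than logarithmic factors.

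## 1 Introduction

The knockoff filter [BC15, CFJL18] selects variables by making each one compete with a synthetic copy. Its appeal is that the competition may be scored by almost any algorithm, while the false discovery rate (FDR) stays controlled in finite samples.

Its weak point is the construction of the copies. They must be exchangeable with all the originals at once, and under correlation this can force them to be near duplicates. Conditionally independent copies exist only for special designs [LR19]. Li and Fithian [LF21] exhibited designs on which every fixed-design knockoff filter has vanishing power while Bonferroni has full power, a failure they call *whiteout*. Emery and Keich [EK19] gained power by building knockoffs for batches of variables separately, but this heuristic has no FDR guarantee. A recent survey lists the generation of powerful knockoffs first among the open questions on the method [M+26, §6.1].

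We address this question for fixed and Gaussian designs: *can knockoffs be built so that correlation costs no power, while FDR control stays exact?*

Our starting point is an idea of Nguyen, Chevalier, Thirion and Arlot [NCTA20]. They rewrite the knockoff filter as the Benjamini–Hochberg (BH) procedure applied to intermediate p-values, and they merge several runs at that stage, with no assumption on the dependence between runs. They use this to stabilize repeated draws. We use it to merge runs that test *different* variables, whose knockoffs need not be compatible with one another.

We show that merging $B$ such runs costs an additive offset roughly proportional to $B$ (Theorem 1). We then characterize, for every design, the knockoffs that $B$ batches allow (Theorem 2). Together these results give the power of an orthogonal design when $\lambda$ is somewhat smaller than the number of signals (Theorem 3). When $\lambda$ is somewhat larger, no valid way of merging batches has substantial power (Theorem 4).

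**Notation.** We write $[p]=\{1,\dots,p\}$. The symbol $\preceq$ denotes the semidefinite order, and $\Phi$ is the standard normal distribution function. For $I\subset[p]$, $X_I$ collects the columns in $I$ and $\Sigma_{II}$ is a principal submatrix.

## 2 Background

**Problem Setting.** We observe $X\in\mathbb R^{n\times p}$ and $y\in\mathbb R^n$ in one of two settings.

- *Fixed design.* Here $n>p$, the matrix $G=X^\top X$ is invertible, and $y\sim N(X\beta,\sigma^2I_n)$ with $\sigma$ unknown. Variable $j$ is null if $\beta_j=0$.
- *Random design.* The rows of $(X,y)$ are i.i.d., the covariates are $N(0,G)$ with $G$ known and invertible, and $n,p$ are arbitrary. Variable $j$ is null if it is independent of the response given the other variables.

Let $\mathcal H_0$ be the set of nulls, $\mathcal H_1$ its complement, and $k=|\mathcal H_1|$. For a selection $\widehat S$, put
$$\mathrm{FDP}=\frac{|\widehat S\cap\mathcal H_0|}{|\widehat S|\vee1},\qquad \mathrm{FDR}=\mathbb E[\mathrm{FDP}],\qquad \mathrm{TPP}=\frac{|\widehat S\cap\mathcal H_1|}{k}.$$
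In both settings, $\Sigma=G^{-1}$, and $\lambda\in[1,p]$ is the largest eigenvalue of the matrix $(\Sigma_{ij}/\sqrt{\Sigma_{ii}\Sigma_{jj}})$.

**Knockoffs for a Batch.** The usual construction can be applied to a subset of the variables, by letting every other variable be its own copy.

**Definition 1 (Batch knockoffs).** Let $I\subset[p]$ and $s\in(0,\infty)^I$. Put
$$\tilde X_I=X_I-X\Sigma_{\cdot I}\,\mathrm{diag}(s)+UC,\qquad C^\top C=2\,\mathrm{diag}(s)-\mathrm{diag}(s)\,\Sigma_{II}\,\mathrm{diag}(s).$$
For a fixed design, $U$ has $|I|$ orthonormal columns orthogonal to those of $X$, which requires $|I|\le n-p$. For a random design, $U$ has i.i.d. $N(0,1)$ entries, independent of the data.

The matrix $C$ exists if and only if
$$\Sigma_{II}\preceq\Delta_{II},\qquad\text{where }\Delta\text{ is diagonal with }\Delta_{jj}=2/s_j.\tag{1}$$
A smaller $\Delta_{jj}$ means a copy that is less correlated with its original. The choice $\Delta_{jj}=2\Sigma_{jj}$ gives *conditionally independent* knockoffs [LR19]. In a random design, each copy is then a fresh draw of its variable given all the others.

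Let $\Gamma$ be the Gram matrix of $[X,\tilde X_I]$ for a fixed design, and the covariance matrix of one of its rows for a random design. A *knockoff statistic* $W_I=(W_j)_{j\in I}$ is a function of $([X,\tilde X_I],y)$ such that exchanging $X_j$ and $\tilde X_j$ changes the sign of $W_j$ and nothing else. For a fixed design, it must depend on the data only through $\Gamma$ and $[X,\tilde X_I]^\top y$.

Partition $[p]$ into batches $I_1,\dots,I_B$, and compute one such statistic per batch. This produces a vector $W\in\mathbb R^p$. By the coin-flip lemma of [BC15, CFJL18], it satisfies the following property.

**Assumption 1 (Coin flips within batches).** For each $b$, condition on $(|W_j|)_{j\in I_b}$ and on the signs of the non-null $W_j$ in $I_b$. Then the signs of the nonzero null $W_j$ in $I_b$ are independent and uniform.

Nothing is assumed about the dependence between batches.

**The Obstruction.** Ordinary knockoffs take $B=1$, so (1) becomes $\Sigma\preceq\Delta$. If the leading eigenvector is dense, most ratios $\Delta_{jj}/\Sigma_{jj}$ must then be at least of order $\lambda$. This is the mechanism behind whiteout.

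## 3 Paved Knockoffs

### 3.1 Algorithm Description

For $t>0$, let
$$N_b(t)=\#\{j\in I_b:W_j\le-t\},\qquad N(t)=\sum_bN_b(t),\qquad R(t)=\#\{j:W_j\ge t\}.$$
Fix $\theta\in(0,\log2)$ and $c>0$, and set $\rho=-\theta^{-1}\log(2-e^\theta)$. Then $\rho\ge1$, and $\rho\to1$ as $\theta\to0$.

**Definition 2 (Pooled intermediate p-value).** If $W_j>0$, set
$$\pi_j=\sum_{b=1}^B\frac{c/B+\rho N_b(W_j)}{p}=\frac{c+\rho N(W_j)}{p}.\tag{2}$$
Otherwise set $\pi_j=1$.

Each summand is an intermediate p-value of the kind introduced in [NCTA20], computed from one run and evaluated at $W_j$. With $B=c=\rho=1$, formula (2) is their definition.

Recall that BH at level $\alpha'$ [BH95] finds the largest $m$ such that at least $m$ of the $\pi_j$ are at most $\alpha'm/p$. It then selects $\{j:\pi_j\le\alpha'm/p\}$, a set of size $m$.

**Definition 3 (Paving).** A partition is an $\varepsilon$-paving if every batch $I$ satisfies $\Sigma_{II}\preceq(1+\varepsilon)^2\,\mathrm{diag}(\Sigma_{jj})_{j\in I}$.

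> **Algorithm 1 (Paved knockoffs).**
> **Input:** $X$, $y$, a level $\alpha\in(0,1)$, and parameters $\varepsilon\in(0,1/8]$, $\theta\in(0,1/e]$.
> 1. Find an $\varepsilon$-paving. For a fixed design, cut its batches into pieces of size at most $n-p$. Let $B$ be the final number of batches.
> 2. Set $s_j=1/((1+\varepsilon)^2\Sigma_{jj})$.
> 3. For each batch, build knockoffs by Definition 1 and compute a knockoff statistic.
> 4. Compute the p-values (2) with $c=B\theta^{-1}\log(1/\theta)$.
> 5. **Return** the BH selection at level $\alpha/(1+\theta)$.

The cutting in step 1 adds at most $p/(n-p)$ batches. The runs of step 3 can be carried out in parallel.

### 3.2 Related Work

The closest method is the batching heuristic of [EK19]. Their batches come from clustering, and their FDR control is empirical. The device of letting untested variables be their own copies goes back to [BC15]. Conditioning on some variables in order to build knockoffs for the others appears in [BCJW21, HJ20]. The e-values of [RB24] can also merge dependent runs, with a separate threshold for each run.

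Several papers improve a single set of knockoffs, through the choice of $s$ [LR19, SJ22, KLM24] or of the statistic [SF22]. For fixed designs, all of these choices remain subject to the bound of [LF21].

At the other extreme, one can replace a single variable at a time [GRA25, Liu24]. The basic forms of these methods control the FDR only approximately or asymptotically. Conditional calibration [FL22, LFL22, GRA25] restores exact control through a separate resampling calculation for each hypothesis. It is not subject to whiteout, and neither is the correction of [BY01]. Our results concern what the coin-flip property achieves without such devices. We know of no earlier method based on that property alone whose power guarantee covers all designs with $\lambda$ polynomially large.

The exponential martingale in Lemma 1 is the one used in [KR20]. The paving is supplied by [MSS15], and its algorithmic version uses the barrier method of [BSS12], as in [You14].

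## 4 Theoretical Results

### 4.1 Validity of the Pooled P-values

Let $V(t)=\#\{j\in\mathcal H_0:W_j\ge t\}$.

**Lemma 1.** Under Assumption 1, there are variables $M_1,\dots,M_B\ge0$ with $\mathbb P(M_b>x)\le e^{-\theta x}$ for all $x\ge 0$, such that
$$V(t)\le\rho N(t)+\sum_bM_b\qquad\text{for all }t>0.\tag{3}$$
Let $K=\max(1,\sum_bM_b/c)$. Then
$$\#\{j\in\mathcal H_0:\pi_j\le x\}\le Kpx\qquad\text{for all }x\in[0,1).\tag{4}$$
Moreover, if $c\ge B/\theta$, then
$$\mathbb E K\le1+\frac{B}{\theta c}e^{-\theta c/B},\qquad \mathbb P(K>1)\le e^{1-\theta c/B}.$$

*Proof.* Condition on the magnitudes in batch $b$. List its nulls with $W_j\neq0$ by decreasing magnitude, breaking ties by index. Form a walk that moves by $+1$ at each positive sign and by $-\rho$ at each negative sign. Let $M_b$ be its maximum, including the starting value $0$.

Since $(e^\theta+e^{-\theta\rho})/2=1$, the exponential of $\theta$ times the walk is a nonnegative martingale started at $1$. Ville's inequality gives the tail bound. The nulls with $|W_j|\ge t$ form an initial segment of the list, so summing over batches gives (3).

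If $\{j:\pi_j\le x\}$ is nonempty, it equals $\{j:W_j\ge T\}$ for some $T>0$ with $c+\rho N(T)\le px$. By (3), $V(T)\le K(c+\rho N(T))\le Kpx$. This proves (4).

Finally, let $\bar M=B^{-1}\sum_bM_b$. By convexity, for $a\ge0$,
$$\mathbb E(\bar M-a)_+\le B^{-1}\sum_b\mathbb E(M_b-a)_+\le e^{-\theta a}/\theta,$$
whatever the dependence between batches. Taking $a=c/B$ bounds $\mathbb EK$. Taking $a=c/B-1/\theta$ and applying Markov's inequality bounds $\mathbb P(K>1)$. ∎

### 4.2 FDR Control

**Theorem 1.** Under Assumption 1, steps 4 and 5 of Algorithm 1 satisfy
$$\mathrm{FDR}\le\alpha\qquad\text{and}\qquad\mathbb P(\mathrm{FDP}>\alpha)\le e\theta.$$
This holds for every partition, every $s$ satisfying (1), and every choice of statistics.

*Proof.* Let $\alpha'=\alpha/(1+\theta)$. Apply (4) with $x=\alpha'|\widehat S|/p$ to get $\mathrm{FDP}\le\alpha'K$. For our choice of $c$, Lemma 1 gives $\mathbb EK\le1+\theta/\log(1/\theta)\le1+\theta$ and $\mathbb P(K>1)\le e\theta$. ∎

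**Remark 1 (The offset must grow with $B$).** Consider the rule that selects $\{W_j\ge T\}$ for the smallest $T$ with $c+N(T)\le\alpha R(T)$. Take $\lceil c/\alpha\rceil$ large positive non-nulls, and $B$ nulls, one per batch, that share a single fair sign. Assumption 1 holds, and the FDR is at least $B/(2(B+\lceil c/\alpha\rceil))$. Validity therefore requires $c\ge(1/2-\alpha)B-\alpha$. In particular, the usual offset $c=1$ is not valid under Assumption 1 for large $B$.

**Remark 2 (Repeated draws and competing schemes).** Run steps 1–4 a total of $L$ times, with constants $K_1,\dots,K_L$ in (4). Following [MMB09, NCTA20], let $\bar\pi_j$ be the $\lceil\gamma L\rceil$-th smallest p-value of variable $j$, divided by $\gamma\in(0,1]$. If $\bar\pi_j\le x$, then at least $\gamma L$ of these p-values are at most $\gamma x$. So (4) holds for $\bar\pi$ with the average of the $K_l$, and the FDR bound is unchanged.

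Alternatively, give scheme $l$ the offset $B_l\theta^{-1}\log(L/\theta)$. Then $\mathbb E\max_lK_l\le1+\theta$, so one may report the largest of the $L$ selections. One of the schemes can be a single batch with a lasso statistic.

### 4.3 The Number of Batches

Call a positive diagonal matrix $\Delta$ *$B$-feasible* if some partition into at most $B$ batches satisfies (1) on every batch.

**Theorem 2.** Let $\varepsilon>0$.

(a) If $\Delta$ is $B$-feasible, then $\Delta_{jj}\ge\Sigma_{jj}$ for all $j$, and $B\Delta\succeq\Sigma$.

(b) If $\Delta_{jj}\ge(1+\varepsilon)^2\Sigma_{jj}$ for all $j$, and $B\Delta\succeq(1+1/\varepsilon)^2\Sigma$, then $\Delta$ is $B$-feasible.

In particular, an $\varepsilon$-paving with at most $\lceil\lambda/\varepsilon^2\rceil$ batches always exists. The smallest $B$ for which the conditionally independent choice $\Delta_{jj}=2\Sigma_{jj}$ is feasible lies between $\lambda/2$ and $\lceil(3+2\sqrt2)\lambda\rceil$.

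*Proof.* (a) The first claim is the diagonal of (1). For the second, write $x=\sum_bx_b$ with $x_b$ supported on $I_b$. By Cauchy–Schwarz,
$$x^\top\Sigma x\le B\sum_bx_b^\top\Sigma x_b\le B\,x^\top\Delta x.$$

(b) We use [MSS15, Corollary 1.5]: *if $\sum_ju_ju_j^\top=I$ and $\|u_j\|^2\le\delta$ for all $j$, then the vectors can be split into $B$ classes, each with $\|\sum u_ju_j^\top\|\le(B^{-1/2}+\delta^{1/2})^2$.* The conclusion also holds when $\sum_ju_ju_j^\top\preceq I$. Indeed, one can complete the sum to $I$ with short vectors and discard them afterwards.

Write $\Delta^{-1/2}\Sigma\Delta^{-1/2}$ as the Gram matrix of vectors $v_j$. By hypothesis, $\|v_j\|\le1/(1+\varepsilon)$ and $\sum_jv_jv_j^\top\preceq\Lambda I$, where $\Lambda=B\varepsilon^2/(1+\varepsilon)^2$. Apply the corollary to $u_j=v_j/\sqrt\Lambda$. The Gram matrix of the $v_j$ in each class then has norm at most
$$\Big(\sqrt{\Lambda/B}+\frac1{1+\varepsilon}\Big)^2=1,$$
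which is (1).

For the last assertions, take $\Delta_{jj}=(1+\varepsilon)^2\Sigma_{jj}$, first for general $\varepsilon$ and then for $\varepsilon=\sqrt2-1$. ∎

The theorem of [MSS15] does not come with a polynomial-time algorithm. An extra logarithmic factor buys one.

**Proposition 1** (Proof in Appendix A.1). For $\varepsilon\in(0,1]$, an $\varepsilon$-paving with at most $1+8\lambda\varepsilon^{-2}\log p$ batches can be found deterministically in polynomial time.

### 4.4 Power

For the power analysis, assume the linear model $y\mid X\sim N(X\beta,\sigma^2I_n)$ in both settings.

For each batch, compute $\Gamma^{-1}[X,\tilde X_I]^\top y$. For a fixed design, this is the least squares fit on the augmented matrix. For $j\in I$, let $u_j$ and $\tilde u_j$ be the coordinates belonging to $X_j$ and $\tilde X_j$, divided by $\sqrt{\Sigma_{jj}}$. We take $W_j=w(u_j,\tilde u_j)$, where $w$ is any function with $w(u,v)=-w(v,u)$. An example is the signed maximum $\max(|u|,|v|)\,\mathrm{sign}(|u|-|v|)$.

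Define a scale $\varsigma$ and standardized effects $\mu_j$ as follows, with $\tau^2=\beta^\top G\beta+\sigma^2$:
$$\text{fixed design: }\ \varsigma=\sigma,\ \ \mu_j=\frac{\beta_j}{\sigma\sqrt{\Sigma_{jj}}};\qquad\text{random design: }\ \varsigma=\|y\|,\ \ \mu_j=\frac{\|y\|\beta_j}{\tau^2\sqrt{\Sigma_{jj}}}.$$
For a fixed design, $\mu_j$ is the mean of the ordinary least squares z-score. For a random design, the statements below are conditional on $y$.

The benchmark is the orthogonal model with the same effects. In that model the statistic is $W_j^\circ=w(\varsigma(\mu_j+Z),\varsigma Z')$, where $Z,Z'$ are independent standard normals. Put
$$a(t)=\sum_{j}\mathbb P(W_j^\circ\ge t),\qquad a_1(t)=\sum_{j\in\mathcal H_1}\mathbb P(W_j^\circ\ge t),\qquad a_-(t)=\sum_j\mathbb P(W_j^\circ\le-t),$$
$$\Pi(\alpha)=\sup\{a_1(t)/k:\ t>0,\ a_-(t)\le\alpha\,a(t)\},\qquad\sup\emptyset=0.$$
Thus $\Pi(\alpha)$ is the power of the knockoff rule in the orthogonal model, with counts replaced by their expectations.

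**Theorem 3** (Proof in Appendix A.2). Consider a sequence of problems, and let $\ell=\log(ep/k)$. Suppose that
$$\theta\to0,\qquad\varepsilon\ell\to0,\qquad c=o(k).$$
For a random design, suppose also that $\max_j\beta_j^2/(\tau^2\Sigma_{jj})\le\varepsilon$. Then, for every fixed $\alpha_0<\alpha$, Algorithm 1 satisfies
$$\mathbb E[\mathrm{TPP}]\ge\Pi(\alpha_0)-o(1).$$
If moreover $k/p\to0$ and $w$ is the signed maximum, then
$$\mathbb E[\mathrm{TPP}]\ge\frac1k\sum_{j\in\mathcal H_1}\Phi\Big(|\mu_j|-\sqrt{2\log(p/k)}\Big)-o(1).\tag{5}$$

*Sketch of the proof.* On a paving, each pair $(u_j,\tilde u_j)$ has nearly its orthogonal-design law. Counts of such pairs have variance at most $3B$ times their mean. So $R(t)$ and $N(t)$ follow the benchmark, and the offset is negligible.

By Theorem 2, the conditions on $\theta$, $\varepsilon$ and $c$ can be met as soon as
$$\lambda\log^2(ep/k)=o(k),$$
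together with $p/(n-p)=o(k)$ for a fixed design. When $k$ is proportional to $p$, the displayed condition is just $\lambda=o(p)$.

The choice $\varepsilon=\theta=(\log p)^{-2}$, with the paving of Proposition 1, needs no knowledge of $k$. It works whenever $k/\log^8p$ exceeds $\lambda$ and, for a fixed design, $p/(n-p)$. The right side of (5) is the sharp boundary for independent Gaussian tests [ACR24].

### 4.5 Limits of Batching

We now show that both the number of batches and the range of $\lambda$ are essentially forced. Call a selection rule *coin-flip valid* if it is a function of $W$ and the partition, and has $\mathrm{FDR}\le\alpha$ for every null set and every law of $W$ satisfying Assumption 1. By Theorem 1, our rule is coin-flip valid.

**Theorem 4** (Proof in Appendix A.3). Consider a fixed design with $\Sigma=(1-r)I+r\mathbf 1\mathbf 1^\top$ and $0<r<1$, so that $\lambda=1+r(p-1)$. Let the support of $\beta$ be uniform among sets of size $k$, with $|\beta_j|\le A\sigma$. The partition, the vector $s$ and the statistics are arbitrary, but are chosen independently of $\beta$ and of the noise.

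(a) Let $\alpha\le1/4$. Suppose that $\widehat S$ is either empty or of the form $\{j:W_j\ge T\}$ with $T>0$ and $N(T)\le\alpha R(T)$. Then
$$\mathbb E|\widehat S|\le5B+2kA\sqrt{B/(\lambda-1)}.$$

(b) Suppose that $p\to\infty$ and $kA^2\log p=o(\lambda-1)$. Then, for any number of batches, every coin-flip valid rule satisfies
$$\limsup\mathbb E[\mathrm{TPP}]\le2\alpha.$$

*Sketch of the proof.* Constraint (1) limits the information carried by the signs in each batch. For (a), few signs need to be changed to turn all of them into fair coins. For (b), we construct a law satisfying Assumption 1 under which almost every variable is null. That law nevertheless reproduces the true law of $W$ with probability close to $1/2$.

## 5 Examples

The following are consequences of the theorems. We report no simulations.

**Equicorrelated Estimates.** Take the design of Theorem 4 with $n\ge2p$, $\lambda=p^{u}$ and $k=\lfloor p^{v}\rfloor$, where $u,v\in(0,1)$. Let the signals have size $A=\sqrt{3\log p}$, and let $\alpha\le1/4$.

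- Every ordinary knockoff filter has power tending to $0$, by Theorem 4(a) with $B=1$.
- If $u<v$, paved knockoffs have power tending to $1$, by (5).
- If $u>v$, no coin-flip valid rule has limiting power above $2\alpha$, by Theorem 4(b).

**Nearly Square Designs.** Fixed-design knockoffs for all variables require $n\ge2p$. Suppose $X$ has i.i.d. Gaussian entries and $n/p\to\delta\in(1,2)$, and condition on $X$. Each $1/\Sigma_{jj}$ is $\chi^2_{n-p+1}$, and the least singular value of $X$ is asymptotic to $\sqrt n-\sqrt p$. Hence $\lambda$ stays bounded with probability tending to one. Theorems 1 and 3 then give exact FDR control, and orthogonal-design power once $k/\log^2p\to\infty$.

**Graphical Models.** Theorem 1 uses only Assumption 1, so it applies beyond Gaussian covariates. Suppose the covariates form a Markov random field of maximum degree $d$, and color its graph properly with $d+1$ colors. The variables of one color are independent given the rest. Redrawing each from its conditional law therefore gives valid, conditionally independent batch knockoffs. So $d+1$ runs suffice, whatever the treewidth of the graph.

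## 6 Discussion

Whiteout is a consequence of requiring all knockoffs to coexist in one run. With $B$ runs, the constraint $\Sigma\preceq\Delta$ relaxes to $\Sigma\preceq B\Delta$, up to constants and the diagonal condition. The price is an offset roughly proportional to $B$. Balancing the two effects puts the limit of the method at $\lambda\approx k$.

Some points remain open. Theorems 3 and 4 differ by logarithmic factors. The lower bound is a worst-case statement, and it covers rules that use only Assumption 1 on a partition. Procedures that use the full Gaussian law can succeed when $\lambda\gg k$, and we do not claim to outperform conditional calibration.

Theorem 1 allows any statistic, but our power analysis covers only functions of the pairs $(u_j,\tilde u_j)$. An analysis of the lasso within batches would be of interest. Finally, the constants in Algorithm 1 were chosen to keep the proofs short, and the offset may be too large when only a few dozen discoveries are expected.

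## Appendix

The appendix contains the three remaining proofs:

- Proposition 1, on computing a paving.
- Theorem 3, on power, preceded by two Gaussian lemmas.
- Theorem 4, on the limits of batching.

## A Detailed Proofs

### A.1 Proof of Proposition 1

Write the standardized version of $\Sigma$ as the Gram matrix of unit vectors $v_j$. Suppose that $m$ of them remain unassigned. Their sum $T=\sum v_jv_j^\top$ satisfies $T\preceq\lambda I$ and $\operatorname{tr}T=m$. We extract one batch of size $\max(1,q)$, where $q=\lfloor\varepsilon^2m/(4\lambda)\rfloor$.

If $q=0$, take a singleton. Otherwise, set $h=4\lambda/(\varepsilon m)$ and
$$\phi(x,F)=\operatorname{tr}\big(T(xI-F)^{-1}\big).$$
Start from $F=0$ and $x=1+\varepsilon$. We maintain the invariants $F\prec xI$ and $\phi(x,F)\le m/(1+\varepsilon)$.

At each step, put $Q=((x+h)I-F)^{-1}$ and
$$U_j=\frac{v_j^\top QTQv_j}{\phi(x,F)-\phi(x+h,F)}+v_j^\top Qv_j.$$
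The denominator is at least $h\operatorname{tr}(TQ^2)$. The numerators sum to $\operatorname{tr}(QTQT)\le\lambda\operatorname{tr}(TQ^2)$. Summing over all $m$ vectors gives
$$\sum_jU_j\le\frac\lambda h+\frac m{1+\varepsilon}\le m-\frac{\varepsilon m}4.$$
Fewer than $q\le\varepsilon m/4$ vectors have been used so far, so some unused $j$ has $U_j<1$. Then $F+v_jv_j^\top\prec(x+h)I$. By the Sherman–Morrison formula,
$$\phi(x+h,F+v_jv_j^\top)=\phi(x+h,F)+\frac{v_j^\top QTQv_j}{1-v_j^\top Qv_j}\le\phi(x,F).$$
Add $v_jv_j^\top$ to $F$ and $h$ to $x$.

After $q$ steps, $F\prec(1+2\varepsilon)I\preceq(1+\varepsilon)^2I$, so the chosen indices form an admissible batch. Each batch removes at least a fraction $\varepsilon^2/(8\lambda)$ of the remaining indices. This gives the stated bound on their number. ∎

### A.2 Proof of Theorem 3

**Lemma A.1.** Let $(Z_j)$ be jointly Gaussian vectors in $\mathbb R^2$ with invertible covariances $C_j$. Suppose that their joint covariance is at most $\kappa$ times the block diagonal matrix formed by the $C_j$. Then, for square-integrable functions $f_j$,
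$$\operatorname{Var}\sum_jf_j(Z_j)\le\kappa\sum_j\operatorname{Var}f_j(Z_j).$$

*Proof.* After standardization, $Z_j=A_jg$, where $g$ is standard Gaussian and $A_jA_j^\top=I_2$. The projections $P_j=A_j^\top A_j$ satisfy $\sum_jP_j\preceq\kappa I$.

For $l\ge1$, the Hermite component of degree $l$ of $f_j(Z_j)$ is a tensor $F_j$ in the range of $P_j^{\otimes l}$. Also $\sum_jP_j^{\otimes l}\preceq(\sum_jP_j)\otimes I\preceq\kappa I$. With $F=\sum_jF_j$, Cauchy–Schwarz gives
$$\|F\|^2=\sum_j\langle P_j^{\otimes l}F,F_j\rangle\le\sqrt\kappa\,\|F\|\Big(\sum_j\|F_j\|^2\Big)^{1/2}.$$
Hence $\|F\|^2\le\kappa\sum_j\|F_j\|^2$. Summing over $l$ completes the proof. ∎

**Lemma A.2.** In the setting of Theorem 3, put $Z_j=(u_j,\tilde u_j)/\varsigma$. Within each batch, the $Z_j$ are jointly Gaussian with means $(\mu_j,0)$ and joint covariance at most $(1+3\varepsilon)I$. The covariance $C_j$ of each pair satisfies $C_j\succeq(1-4\varepsilon)I_2$.

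*Proof.* Rescale the variables so that $\Sigma_{jj}=1$. Then $s_j=s_0:=(1+\varepsilon)^{-2}$. The paving property says that $H=(\Sigma_{II})^{-1}\succeq s_0I$.

Taking the Schur complement of the variables outside $I$ shows that the block of $\Gamma^{-1}$ belonging to $(X_I,\tilde X_I)$ is
$$\begin{pmatrix}H&H-s_0I\\H-s_0I&H\end{pmatrix}^{-1}.$$
In the coordinates $(u+\tilde u)/\sqrt2$ and $(u-\tilde u)/\sqrt2$, this matrix is block diagonal, with blocks $(2H-s_0I)^{-1}$ and $s_0^{-1}I$. Both are at most $s_0^{-1}I\preceq(1+3\varepsilon)I$.

In the original coordinates, its upper left block is at least $H^{-1}$, which has unit diagonal. Therefore
$$[(2H-s_0I)^{-1}]_{jj}\ge2-s_0^{-1}\ge1-3\varepsilon.$$
So the $2\times2$ block belonging to variable $j$ is at least $(1-3\varepsilon)I_2$.

Let $\beta^\circ=(\beta,0)$. For a fixed design, $\Gamma^{-1}[X,\tilde X_I]^\top y/\sigma$ has law $N(\beta^\circ/\sigma,\Gamma^{-1})$, which proves the claim.

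For a random design, condition on $y$. Row $i$ of $[X,\tilde X_I]$ is then Gaussian with mean $\Gamma\beta^\circ y_i/\tau^2$ and covariance $\Gamma-\Gamma\beta^\circ\beta^{\circ\top}\Gamma/\tau^2$, and the rows are independent. Hence
$$\Gamma^{-1}[X,\tilde X_I]^\top y/\|y\|\sim N\big(\|y\|\beta^\circ/\tau^2,\ \Gamma^{-1}-\beta^\circ\beta^{\circ\top}/\tau^2\big).$$
The subtracted term preserves the upper bound. It lowers each $C_j$ by at most $\varepsilon I_2$. ∎

**Step 1: expected counts.** The eigenvalues of $C_j$ lie in $[1-4\varepsilon,1+3\varepsilon]$, and $\varepsilon\le1/8$. Compare the law of $Z_j$ with the Gaussian law that has the same mean and identity covariance.

On the disc of squared radius $D$ around the mean, the logarithm of the ratio of their densities is at most $8\varepsilon+4\varepsilon D$ in absolute value. Each law gives mass at most $e^{-D/3}$ to the complement of this disc.

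Take $D=\sqrt{\ell/\varepsilon}$. Then $\varepsilon D\to0$ and $D/\ell\to\infty$, so $pe^{-D/3}=o(k)$. Uniformly in $t$,
$$\mathbb ER(t)=(1+o(1))a(t)+o(k),\qquad\mathbb EN(t)=(1+o(1))a_-(t)+o(k).$$
The same estimate relates $R_1(t)=\#\{j\in\mathcal H_1:W_j\ge t\}$ to $a_1(t)$.

**Step 2: fluctuations.** By Lemma A.2, Lemma A.1 applies within each batch with $\kappa=(1+3\varepsilon)/(1-4\varepsilon)\le3$. By Cauchy–Schwarz across batches, each of $R(t)$, $N(t)$ and $R_1(t)$ has variance at most $3B$ times its mean. Note that $B\le c=o(k)$.

**Step 3: the selection.** By passing to subsequences, we may assume that $\Pi(\alpha_0)$ is bounded away from $0$, since otherwise there is nothing to prove. Choose $t$ with $a_-(t)\le\alpha_0a(t)$ and $a_1(t)/k\ge\Pi(\alpha_0)-o(1)$. Then $a(t)/k$ is bounded away from $0$. Steps 1 and 2 give
$$R(t)=(1+o_P(1))a(t),\qquad N(t)\le(\alpha_0+o_P(1))a(t),\qquad R_1(t)=a_1(t)+o_P(k).$$
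Since $\rho\to1$ and $c=o(k)$, with probability tending to one,
$$c+\rho N(t)\le\frac{\alpha}{1+\theta}R(t).$$
On this event, each of the $R(t)$ variables with $W_j\ge t$ has $\pi_j\le\alpha R(t)/((1+\theta)p)$. So BH selects all of them, and $\mathrm{TPP}\ge R_1(t)/k$. This proves the first claim.

**Step 4: sparse signals.** Let $t_0=\sqrt{2\log(p/k)}$, which tends to infinity, and let $t=\varsigma t_0$. For the signed maximum,
$$a_-(t)\le2p\,\Phi(-t_0)=o(k),\qquad a_1(t)\ge\sum_{j\in\mathcal H_1}\Phi(|\mu_j|-t_0)-2k\,\Phi(-t_0).$$
Along any subsequence on which the average in (5) is bounded away from $0$, we eventually have $a_-(t)\le(\alpha/2)\,a(t)$. The first claim with $\alpha_0=\alpha/2$ then gives (5). ∎

### A.3 Proof of Theorem 4

**Information in the signs.** Fix a batch $I$, and condition on $\beta$ and on any auxiliary randomization. For $j\in I$, let
$$d_j=\frac{(X_j-\tilde X_j)^\top y}{\sigma\sqrt{2s_j}},\qquad\nu_j=\frac{\beta_j}{\sigma}\sqrt{s_j/2}.$$
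Let $\xi$ collect $X_j^\top y$ for $j\notin I$ and $(X_j+\tilde X_j)^\top y$ for $j\in I$. The Gram identities implied by Definition 1 show that the $d_j$ are independent $N(\nu_j,1)$ variables, independent of $\xi$.

Exchanging $X_j$ and $\tilde X_j$ changes only the sign of $d_j$. Hence, as observed in [LF21],
$$W_j=\mathrm{sign}(d_j)\,g_j(\xi,|d|)$$
for some functions $g_j$. Given $(\xi,|d|)$, the signs of the $d_j$ are independent, and $d_j$ is positive with probability $(1+\tanh(\nu_j|d_j|))/2$.

Next, $\mathbf 1^\top C^\top C\mathbf 1\ge0$ and $\Sigma_{II}\succeq r\mathbf 1\mathbf 1^\top$ give $r(\sum_{j\in I}s_j)^2\le2\sum_{j\in I}s_j$. Thus
$$\sum_{j\in I}s_j/2\le1/r\le p/(\lambda-1).\tag{6}$$

**Proof of (a).** Whenever $\nu_jd_j>0$, flip the sign of $d_j$ with probability $\tanh(\nu_jd_j)/(1+\tanh(\nu_jd_j))$, independently over $j$. The new signs are independent and fair given $(\xi,|d|)$. So the resulting vector $W'$ satisfies Assumption 1 with every variable null.

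Coordinate $j$ is flipped with probability $\Phi(|\nu_j|)-1/2\le|\nu_j|/\sqrt{2\pi}$. Let $J$ be the total number of flips. Averaging over the support, and using Cauchy–Schwarz and (6), we get
$$\mathbb EJ\le\frac{kA}{p\sqrt{2\pi}}\sum_{j=1}^p\sqrt{s_j/2}\le\frac{kA}{\sqrt{2\pi}}\sqrt{\frac B{\lambda-1}}.$$

Apply (3) to $W'$ with $\theta=\log(3/2)$, for which $\rho<1.71$ and $\mathbb EM_b<2.47$. The counts for $W$ and $W'$ differ by at most $J$. Hence, for all $t>0$,
$$R(t)\le\rho N(t)+(1+\rho)J+\sum_bM_b.$$
At $t=T$ we have $\rho N(T)\le0.43\,R(T)$. Therefore
$$0.57\,\mathbb E|\widehat S|\le2.71\,\mathbb EJ+2.47B,$$
which implies (a).

**Proof of (b).** Put $x=kA^2/(\lambda-1)$. Since $x\log p\to0$, we can choose $\delta$ with $x/\delta\to0$ and $\delta\log p\to0$.

*Most signals lie in uninformative batches.* Call batch $b$ *light* if it contains an index $j_b$ such that $\sum_{i\in I_b\setminus\{j_b\}}\nu_i^2\le\delta$. Let $E$ be the set of signals in batches that are not light.

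Write $I(j)$ for the batch containing $j$. Every $j\in E$ has $\sum_{i\in I(j)\setminus\{j\}}\nu_i^2>\delta$. Two given distinct indices both belong to the support with probability at most $(k/p)^2$. By (6),
$$\delta\,\mathbb E|E|\le\frac{k^2}{p^2}\sum_{j=1}^p\ \sum_{i\in I(j)\setminus\{j\}}A^2s_i/2\le kx.$$
So $\mathbb E|E|=o(k)$. From now on we condition on $\beta$.

*Likelihood ratios.* For a light batch, compare the law of $(\xi,d)$ with the law obtained by replacing the signs of $d$ with fair coins. The likelihood ratio is
$$L_b=\prod_{i\in I_b}\big(1+\tanh(\nu_id_i)\big)\le2\exp\Big(\sum_{i\in I_b\setminus\{j_b\}}\nu_id_i\Big),$$
because $1+\tanh z\le\min(2,e^z)$. The exponent is Gaussian, with mean and variance at most $\delta$.

Let $L^*=2\exp(\delta+2\sqrt{\delta\log p})$, so that $L^*\to2$. Let $\mathcal G$ be the event that $L_b\le L^*$ for every light batch. A union bound gives $\mathbb P(\mathcal G^c)\le1/p$.

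*An almost null law.* For a light batch, let $Q_b$ be the law of $W_{I_b}$ under fair signs. For any other batch, let $Q_b$ be the true law of $W_{I_b}$. Define the measure
$$m(\cdot)=\mathbb P(W\in\cdot\,,\ \mathcal G)/L^*.$$
Its total mass $m_0$ is at most $1/2$. Its marginal $m_b$ on each batch satisfies $m_b\le Q_b$. Therefore
$$Q=m+(1-m_0)\bigotimes_{b=1}^B\frac{Q_b-m_b}{1-m_0}$$
is a probability law whose batch marginals are the $Q_b$. It satisfies Assumption 1 with null set $[p]\setminus E$.

*Conclusion.* A coin-flip valid rule has FDR at most $\alpha$ under $Q$, and $Q\ge m$. Hence
$$\alpha\ge\frac1{L^*}\,\mathbb E\bigg[\mathbf 1_{\mathcal G}\,\frac{|\widehat S\setminus E|}{|\widehat S|\vee1}\ \bigg|\ \beta\bigg].$$
Let $q=|\widehat S\cap\mathcal H_1|$. If $q>|E|$, the ratio inside the expectation is at least $1-|E|/q\ge(q-|E|)/k$. The bound $(q-|E|)/k$ holds trivially otherwise. Averaging over $\beta$ gives
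$$\mathbb E[\mathrm{TPP}]\le L^*\alpha+\frac1p+\frac{\mathbb E|E|}k=2\alpha+o(1).\qquad∎$$
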